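\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}

\newcommand{\bbr}{{\mathbb R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cC}{{\mathcal C}}
\def\Var{{\rm Var}}
\def\E{{\rm E}}
\def\P{{\rm P}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[High minima of smooth Gaussian fields]
{Precise asymptotics for high minima of smooth Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Gaussian field, high excursions, minima, precise asymptotics, subanalytic sets}

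\begin{abstract}
We study the probability that a smooth non-degenerate Gaussian field exceeds a high level $u$ everywhere on a compact subanalytic set. The factor in front of the Gaussian exponential either is asymptotic to $Cu^{-\gamma}$, with $C>0$ and $\gamma$ rational, or decays faster than every power. For a class of fields that includes the stationary ones with a spectral density, the first case occurs exactly when the measure of minimal energy has finite support. On manifolds with corners we then find $C$, $\gamma$ and the conditional shape of the field explicitly. On an interval this settles the degenerate case left open by Chakrabarty and Samorodnitsky.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The upper tail of the supremum of a Gaussian field is understood in great detail; see \cite{pit} and \cite{at}. Much less is known about the upper tail of the infimum, which is the probability that a prescribed set lies inside a high excursion set. Finite index sets are treated in \cite{hh}. Here we consider compact sets $T\subset\bbr^d$.

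Let $X=(X_t:t\in\bbr^d)$ be a centered Gaussian field with smooth paths, and let
\[
B_u:=\Bigl\{\min_{t\in T}X_t>u\Bigr\}\,.
\]
The logarithmic theory goes back to \cite{ams}. One has $\log\P(B_u)\sim-u^2/2V_*$, where $V_*$ is the smallest variance of an average of $X$ over $T$. The smallest variance is attained by a probability measure $\nu_*$, and given $B_u$ the field $X/u$ is close to a deterministic function $\mu\ge1$. We write
\[
\P(B_u)=Q(u)\,e^{-u^2/2V_*}
\]
and ask three questions.

{\bf Question 1}. When is $Q(u)$ asymptotic to a multiple of a power of $u$?

{\bf Question 2}. What are the power and the constant, and what is the limit law of $X-u\mu$ given $B_u$?

{\bf Question 3}. How fast does $Q(u)$ decay when there is no power law?

The first two questions were studied by \cite{cs} for a class of analytic processes on an interval, for which $\nu_*$ has a finite support, of cardinality $k$. Their Theorem 4.1 shows that $u^kQ(u)$ converges, and that the limit is positive if and only if $\mu^{(2)}>0$ at the interior points of the support. When this condition fails it gives only $Q(u)=o(u^{-k})$. \cite{dhn} replace analyticity by local assumptions, allowing also rough processes. Assuming that $\mu=1$ at finitely many points only, they treat the case in which the growth of $\mu$ dominates the fluctuations of the field and, on an interval, the case of a single point at which the two are balanced. The power is again $u^{-k}$, and they point out that the regime $Q(u)=o(u^{-k})$ is outside the scope of their general exact results. As to Question 3, for certain non-smooth processes the order of $\log Q(u)$ is found in that paper and in \cite{wcs}, through small ball estimates. The overshoot and the location of the minimum, also considered in \cite{cs}, have been treated for all continuous fields by \cite{hn}, and we do not return to them.

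We answer Questions 1 and 2 in every dimension, without analyticity and without any condition on the Hessian of $\mu$. The set where $\mu=1$ may be infinite. On a manifold with corners the power is $u^{-k-\kappa/2}$, where $\kappa$ counts the null directions of the Hessian of $\mu$ at the support points. In particular, on an interval each degenerate point costs a factor $u^{-1/2}$, however flat $\mu$ is there. On more singular sets other rational exponents occur, but logarithmic factors do not. Our answer to Question 3 is partial: we find the leading term of $\log Q(u)$ for the Gaussian covariance on a ball.

The assumptions are described in Section \ref{sec:assume}, and Section \ref{sec:prelim} compares $Q(u)$ with the volume of a convex body. The main results are stated in Section \ref{sec:results}, illustrated in Section \ref{sec:examples} and proved in Section \ref{sec:proofs}.

\section{Assumptions on the field $X$ and the set $T$}\label{sec:assume}

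The paths of $X$ are always at least of class $C^2$; \emph{smooth} means $C^\infty$. Fix a compact neighbourhood of $T$, and let $\|f\|_m$ be the largest absolute value on it of the partial derivatives of $f$ of order at most $m$. Let $\cH$ be the Cameron--Martin space of $X$, with norm $|\cdot|$. We use the following standard facts from \cite{bog}. If the paths are $C^m$, then so is every $g\in\cH$, the variable $\|X\|_m$ has a Gaussian tail, and $\P(\|X-g\|_m<\vep)>0$ for all $\vep>0$. Gaussian measures are log-concave. The letters $c,C$ denote positive constants that do not depend on $u$ and may change from line to line.

Let $R$ be the covariance function of $X$. We assume that
\begin{equation}\label{e:opt}
V_*:=\min_{\nu}\iint R(s,t)\,\nu(ds)\,\nu(dt)>0\,,
\end{equation}
the minimum being over probability measures on $T$; otherwise $\P(B_u)=0$ for $u\ge0$. Let $\nu_*$ be a minimizer and $S$ its support. Put $\theta:=\nu_*/V_*$, write $\theta(f)=\int f\,d\theta$, and define
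\[
\mu(t):=\E\bigl(X_t\,\theta(X)\bigr),\qquad h:=\mu-1,\qquad E:=\{t\in T:h(t)=0\}\,.
\]
A probability measure is a minimizer if and only if the function $h$ constructed from it in this way is nonnegative on $T$, and then $S\subseteq E$; see Theorem 4.3 of \cite{ams} and, for general $T$, \cite{hn}. When $S$ is finite we write $S=\{t_1,\ldots,t_k\}$ and $\theta_j=\theta(\{t_j\})$.

We call $X$ \emph{non-degenerate} if its partial derivatives of orders $0,1,2$ at any finite set of points of $T$ form a nonsingular Gaussian vector. We call $X$ \emph{rich} if $\cH$ is $\|\cdot\|_2$-dense in $C^2(\bbr^d)$.

\begin{prop}\label{p:rich}
A rich field is non-degenerate, satisfies \eqref{e:opt}, and has a unique minimizer $\nu_*$. A stationary field is rich if the support of its spectral measure $F_X$ has positive Lebesgue measure or, when $d=1$, has an accumulation point.
\end{prop}

\begin{proof}
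By the Hahn--Banach theorem, richness means that $\Var\,\ell(X)>0$ for every nonzero $\|\cdot\|_2$-continuous linear functional $\ell$. This gives non-degeneracy, as well as positivity and strict convexity of the functional in \eqref{e:opt}. Such an $\ell$ is a distribution of compact support, so its Fourier transform $\hat\ell$ is a nonzero entire function. In the stationary case $\Var\,\ell(X)=\int|\hat\ell|^2dF_X$, which is positive under the stated conditions.
\end{proof}

Several results are proved under one of the following conditions.
\begin{itemize}
\item[A1.] $X$ is rich and $S$ is finite.
\item[A2.] $X$ is non-degenerate and $E$ is finite.
\item[A3.] $R$ is real analytic, $T$ is subanalytic and $E$ is finite.
\end{itemize}
The processes in Theorem 4.1 of \cite{cs} satisfy both A2 and A3; see Sections 2 and 3 of that paper.

Subanalytic sets include all sets described by finitely many polynomial or real analytic equations and inequalities. We call a set or a map \emph{definable} if it is globally subanalytic. Semialgebraic sets and compact subanalytic sets are definable, and definability is preserved by Boolean operations, products and projections, hence by taking suprema. We need three further facts; see \cite{dm}.
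\begin{itemize}
\item[D1.] From a definable family of nonempty sets one can select a point in each set so that the selection is a definable map.
\item[D2.] A definable real function of $u\ge u_0$ either vanishes for large $u$ or is asymptotic to $au^q$ with $a\ne0$ and $q$ rational. In particular, it has a limit in $[-\infty,\infty]$.
\item[D3.] (\L ojasiewicz inequality.) If $f,g$ are continuous definable functions on a compact set and $g=0$ wherever $f=0$, then $|g|^m\le C|f|$ for some positive integer $m$.
\end{itemize}

\section{Preliminary results}\label{sec:prelim}

Since $\mu\in\cH$ and $|\mu|^2=\theta(\mu)=1/V_*$, the Cameron--Martin formula gives, for bounded measurable $\Psi$,
\begin{equation}\label{e:cm}
e^{u^2/2V_*}\,\E\bigl[\Psi(X-u\mu);B_u\bigr]
=\E\bigl[\Psi(X)e^{-u\theta(X)};\,X+uh>0\text{ on }T\bigr]\,.
\end{equation}
For $\Psi=1$ both sides equal $Q(u)$. This is the dominating point representation of \cite{ney} and \cite{kuelbs}, used for minima in \cite{wcs}. In finite dimensions, the dependence of such expectations on the shape of a convex set near its dominating point was studied by \cite{iltis}.

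\begin{prop}\label{p:inf}
If $X$ is non-degenerate and $S$ is infinite, then $Q(u)=O(u^{-n})$ for every $n$.
\end{prop}

\begin{proof}
Take disjoint neighbourhoods $O_1,\ldots,O_n$ of $n$ points of $S$. If they are small, the variables $\xi_i=\int_{O_i}X\,d\theta$ have a bounded joint density. On the event in the right hand side of \eqref{e:cm} we have $X>0$ on $S$. Hence $Q(u)\le\E[e^{-u\sum\xi_i};\min\xi_i>0]\le Cu^{-n}$.
\end{proof}

In the rest of this section $S$ is finite. Fix a finite set $F$ with $S\subseteq F\subseteq T$, and an integer $m\ge1$ such that the paths are $C^m$. Except under A3, we will take $F=S$ and $m=2$. Let $\rho(t)=\dist(t,F)$. Call a $C^m$ function $g$ \emph{flat} if its derivatives of order less than $m$ vanish on $F$; then $|g(t)|\le C\|g\|_m\rho(t)^m$ on $T$.

Let $\cJ$ be the orthogonal complement in $\cH$ of the flat functions. It has a finite dimension $n$ and contains $\mu$. Gaussian regression gives
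\[
X=Y+U\,,
\]
where $Y$ is a standard Gaussian vector in $\cJ$, and $U$ is an independent flat field whose Cameron--Martin space is $\cJ^\perp$. The variable $\zeta:=\sup_{T\setminus F}|U_t|/\rho(t)^m$ satisfies $\E e^\zeta<\infty$.

For $u\ge1$ we measure the failure of the inequality $f+uh>0$ by
\[
\Delta_u(f):=\max_T\frac{-f-uh}{w_u}\,,\qquad w_u:=\rho^m+\frac1u\,.
\]
This functional is convex and vanishes at $0$, so $\Delta_u(f/\lambda)\le\Delta_u(f)/\lambda$ for $\lambda\ge1$. Define
\begin{align*}
K_u&:=\{f\in\cJ:\ |f|\le1,\ u\theta(f)\le1,\ \Delta_u(f)\le1\}\,,\\
G_u(\eta)&:=\E\bigl[e^{-u\theta(X)};\,\Delta_u(X)<\eta\bigr]\,,
\end{align*}
so that $Q(u)=G_u(0)$. The set $K_u$ is a convex body with $0$ in its interior. Its gauge $\|f\|_{K_u}:=\inf\{\lambda>0:f\in\lambda K_u\}$ satisfies
\begin{equation}\label{e:gaugeint}
\int_\cJ e^{-\|f\|_{K_u}}\,df=n!\,\vol K_u\,.
\end{equation}
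Suppose that $f\in\cJ$, that $|g(t)|\le z\rho(t)^m$ on $T$, and that $\Delta_u(f+g)\le1$. Then $\Delta_u(f)\le1+z$, and $f\ge-1/u$ on $S$, so that $u\theta(f)\ge-1/V_*$. Therefore
\begin{equation}\label{e:gauge}
\|f\|_{K_u}\le C+z+|f|+u\theta(f)\,.
\end{equation}
In particular,
\begin{equation}\label{e:dom}
e^{-u\theta(f)-|f|^2/2}\,\one\bigl(\Delta_u(f+U)\le1\bigr)\le Ce^{\zeta-\|f\|_{K_u}},\qquad f\in\cJ\,.
\end{equation}

A lower bound on $Q(u)$ requires functions that satisfy the constraint with room to spare. A \emph{barrier} is a family $g_u\in\cH$, defined for large $u$, such that $|g_u|$ and $u\theta(g_u)$ are bounded, the projection of $g_u$ on $\cJ^\perp$ does not depend on $u$, and
\begin{equation}\label{e:barrier}
g_u+uh/2\ge c\,w_u\quad\text{on }T\,.
\end{equation}

\begin{lemma}\label{l:barrier}
Under A1 or A2 a barrier exists with $F=S$ and $m=2$. Under A3 a barrier exists with $F=E$ and some $m$.
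\end{lemma}

\begin{proof}
It is enough to find $\phi\in\cH$ that vanishes on $S$ and satisfies $\phi+\sqrt h\ge c\rho^m$ on $T$. Indeed, $g_u=\phi+\mu/u$ is then a barrier, because
\begin{equation}\label{e:amgm}
\phi+\mu/u+uh/2\ge\phi+\sqrt h+1/(2u)\,.
\end{equation}
Under A3 we take $\phi=0$ and use D3.

Otherwise, let $\psi$ be a $C^2$ function, positive off $S$ and equal to $|t-t_j|^2$ near each $t_j$. Under A2 choose $g\in\cH$ that agrees with $\psi$ to second order at the points of $E$. Under A1 choose a flat $g\in\cH$ with $\|g-\psi\|_2$ small. This is possible because a dense subspace has a dense intersection with every closed subspace of finite codimension. In both cases $g\ge c\rho^2$ on a neighbourhood of $E$ in $T$, outside which $h$ is bounded away from zero. A small positive multiple of $g$ serves as $\phi$.
\end{proof}

The second assertion of the next proposition rests on log-concavity, which \cite{hn} applied to the level $u$ in their study of the overshoot.

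\begin{prop}\label{p:vol}
If a barrier exists, then for all large $u$
\[
c\vol K_u\le Q(u)\le C\vol K_u\,.
\]
Furthermore, there is $\eta_0>0$ such that $G_u(\eta)-G_u(-\eta)\le C\eta\vol K_u$ for all large $u$ and all $0<\eta\le\eta_0/2$.
\end{prop}

\begin{proof}
By \eqref{e:gaugeint} and \eqref{e:dom}, $G_u(1)\le C\vol K_u$.

Write \eqref{e:barrier} with $c=4\eta_0$, where $\eta_0\le1/2$, and let $g$ be the projection of $g_u$ on $\cJ^\perp$. Consider the event that
\[
Y\in g_u-g+\eta_0K_u\qquad\text{and}\qquad|U-g|\le\eta_0\rho^m\ \text{ on }T\,.
\]
The set in the first condition is bounded uniformly in $u$, and the second condition has a fixed positive probability. Hence the event has probability at least $c\vol K_u$. On this event $u\theta(X)\le C$ and $X-g_u\ge-\eta_0uh-2\eta_0w_u$, so that $X+uh\ge2\eta_0w_u$. Thus $G_u(-\eta_0)\ge c\vol K_u$, which proves the first assertion.

Weighting the law of $X$ by $e^{-u\theta(X)}$ produces a multiple of a Gaussian measure, and $\Delta_u$ is convex. Hence $\log G_u$ is concave and nondecreasing. Its increment over $[-\eta_0,1]$ is bounded uniformly in $u$, so its slope on $[-\eta_0/2,1]$ is bounded uniformly as well. The second assertion follows.
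\end{proof}

\section{The main results}\label{sec:results}

Our first theorem answers Question 1.

\begin{theorem}\label{t:main}
Let $T$ be a compact subanalytic set, and let $X$ be a smooth non-degenerate field. Then exactly one of the following holds.

(i) There are $C\in(0,\infty)$ and a rational number $\gamma$ such that
\[
\P\Bigl(\min_{t\in T}X_t>u\Bigr)\sim Cu^{-\gamma}\exp\Bigl(-\frac{u^2}{2V_*}\Bigr),\qquad u\to\infty\,,
\]
and the law of $X-u\mu$ given $B_u$ converges weakly in $C(T)$.

(ii) $Q(u)=O(u^{-n})$ for every $n$.

\noindent If $E$ is finite then (i) holds, and if $S$ is infinite then (ii) holds. If $X$ is rich, then (i) holds if and only if $S$ is finite. Finally, under A3 conclusion (i) holds even without non-degeneracy.
\end{theorem}

We turn to Question 2. The order of $Q(u)$ can be read off from $T$ and $\mu$, for an arbitrary compact set. For $1\le j\le k$ let $\Omega_j(u)$ be the set of all $v\in\bbr^d$ with $|v|\le1$ such that
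\[
u^{-1}+v\cdot(t-t_j)+|t-t_j|^2+uh(t)\ge0\quad\text{for all }t\in T\,.
\]

\begin{theorem}\label{t:order}
Let $T$ be any compact set, and assume A1 or A2. Then the ratio of $Q(u)$ to $u^{-k}\prod_{j=1}^k\vol\Omega_j(u)$ is bounded away from $0$ and $\infty$ as $u\to\infty$.
\end{theorem}

Since $\Omega_j(u)$ contains the ball of radius $u^{-1/2}$, under A1 or A2 the exponent in Theorem \ref{t:main} satisfies $k\le\gamma\le k(1+d/2)$.

For an explicit formula, suppose that $T$ is a \emph{manifold with corners} near each $t_j$. This means that there are $C^4$ coordinates centered at $t_j$ in which $T$ is locally $[0,\infty)^p\times\bbr^q\times\{0\}$, with $p,q$ depending on $j$. Intervals, boxes, balls and spheres are examples. Derivatives below are taken at $t_j$ in these coordinates.

Let $L_j\subseteq\bbr^q$ be the kernel of the Hessian of the restriction of $\mu$ to the face $\{0\}\times\bbr^q\times\{0\}$, and put
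\[
\kappa:=\dim L_1+\ldots+\dim L_k\,.
\]
Write a point of $T$ near $t_j$ as $(s,x,z)$. Here $s$ collects those of the first $p$ coordinates along which $\mu$ has a positive derivative, and $z$ is the component in $L_j$. The vector $x$ consists of the rest of the first $p$ coordinates and the component in $\bbr^q$ orthogonal to $L_j$; it ranges over a closed cone $\Gamma_j$. For $f\in C^2$ define
\begin{align*}
p_j^f(x,z)&:=f^{(1)}[x]+\tfrac12f^{(2)}[z,z]\,,\\
H_j(x,z)&:=\tfrac12\mu^{(2)}[x,x]+\tfrac12\mu^{(3)}[x,z,z]+\tfrac1{24}\mu^{(4)}[z,z,z,z]\,.
\end{align*}
Let $\xi(f)\in\bbr^{k+\kappa}$ list the values $f(t_j)$, followed by the derivatives of $f$ at the points $t_j$ along orthonormal bases of the spaces $L_j$. Let $\Sigma$ be the covariance matrix of $\xi(X)$, and put $Z:=X-\E(X\,|\,\xi(X))$. Finally, let
\begin{align*}
W_j&:=\int_{L_j}\exp\Bigl\{\theta_j\inf_{(x,z)\in\Gamma_j\times L_j}\bigl(v\cdot z+p_j^Z(x,z)+H_j(x,z)\bigr)\Bigr\}\,dv\,,\\
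W&:=W_1\cdots W_k\,\one\bigl(Z>0\text{ on }E\setminus S\bigr)\,,
\end{align*}
where $e^{-\infty}=0$, and integration over $L_j=\{0\}$ means evaluation at $v=0$.

\begin{theorem}\label{t:explicit}
Let $X$ have $C^2$ paths and satisfy A1 or A2. Suppose that $\mu\in C^4$ and that $T$ is a manifold with corners near each point of $S$. Then $0<\E W<\infty$ and, as $u\to\infty$,
\[
\P\Bigl(\min_{t\in T}X_t>u\Bigr)\sim
\frac{\E W}{(2\pi)^{(k+\kappa)/2}\,\theta_1\cdots\theta_k\,(\det\Sigma)^{1/2}}\;
u^{-k-\kappa/2}\exp\Bigl(-\frac{u^2}{2V_*}\Bigr).
\]
The law of $X-u\mu$ given $B_u$ converges weakly in $C(T)$ to $\E[W;Z\in\cdot\,]/\E W$.
\end{theorem}

For a stationary field with $C^2$ paths the condition $\mu\in C^4$ is automatic, since $R\in C^4$. When $T=[a,b]$, $\kappa$ is the number of points $t_j\in(a,b)$ with $\mu^{(2)}(t_j)=0$. If $\kappa=0$, we recover Theorems 4.1 and 4.2 of \cite{cs}. A degenerate point contributes
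\[
W_j=\int_\bbr\exp\Bigl\{\theta_j\inf_{z\in\bbr}\Bigl(vz+\frac{Z^{(2)}_{t_j}}2z^2+\frac{\mu^{(4)}(t_j)}{24}z^4\Bigr)\Bigr\}\,dv\,,
\]
which equals $\bigl(2\pi\max(Z_{t_j}^{(2)},0)/\theta_j\bigr)^{1/2}$ if $\mu^{(4)}(t_j)=0$.

Our last result concerns Question 3. Here $k$ and $\kappa$ count spheres instead of points.

\begin{theorem}\label{t:ball}
Let $d\ge2$, $R(s,t)=e^{-|t-s|^2/2}$ and $T=\{|t|\le b\}$ with $b>0$. Then $S\setminus\{0\}$ is a union of finitely many, say $k\ge1$, spheres centered at the origin. Let $\kappa$ be the number of those that lie in the interior of $T$ and on which the second radial derivative of $\mu$ vanishes. Then
\begin{equation}\label{e:ball}
\log Q(u)\sim-\frac{2^dk+\kappa}{d!}\,\frac{(\log u)^d}{(\log\log u)^{d-1}},\qquad u\to\infty\,.
\end{equation}
\end{theorem}

\section{Examples}\label{sec:examples}

In this section $G$ is the field with covariance $e^{-|t-s|^2/2}$, which is rich by Proposition \ref{p:rich}. The variables $\xi_1,\xi_2$ are standard normal, independent of each other and of $G$.

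\begin{ex}{\bf Gaussian covariance function.}
Let $X=G$, $d=1$ and $T=[0,b]$, where $b\approx3.9283$ is the constant $c_2$ in Example 5.1 of \cite{cs}. According to that example, $E=S=\{0,b/2,b\}$ and $\mu^{(2)}(b/2)=0$, and the conclusion reached there is $Q(u)=o(u^{-3})$. Theorem \ref{t:explicit} gives
\[
Q(u)\sim Cu^{-7/2}\,.
\]
On the cube $[0,b]^d$ the product of the one-dimensional minimizers satisfies the optimality criterion, and $\mu$ is the corresponding product. A support point with $i$ coordinates equal to $b/2$ has $\dim L_j=i$. Hence $k=3^d$, $\kappa=d\,3^{d-1}$ and $\gamma=3^d(1+d/6)$.
\end{ex}

\begin{ex}{\bf The role of the index set.}
Let $0\in T$, and let $g$ be a smooth function with $g(0)=1$ and $g\ge1$ on $T$. The field $X_t=\xi_1g(t)+G_t-G_0$ is rich, with $\nu_*=\delta_0$ and $\mu=g$.

(a) If $g=1$ and $0$ is an interior point of $T$, then $E=T$, and Theorem \ref{t:explicit} gives $\gamma=1+d/2$.

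(b) Let $T=\{(x,y):|x|^\beta\le y\le1\}$ with a rational $\beta\in[2,4]$, and let $g=1+y$. The constraints at the points $(\pm u^{-2/\beta},u^{-2})$ give $|v_1|\le5u^{2/\beta-1}$ on $\Omega_1(u)$. Since $u^{2/\beta}|x|\le1+u^2y$ on $T$, the set $\Omega_1(u)$ contains all $v$ with $|v_1|\le u^{2/\beta-1}/2$ and $|v_2|\le1/2$. Thus $\gamma=2-2/\beta$, and every rational number in $[1,3/2]$ occurs for a planar convex set.

(c) Let $g=1$ and $T=\{0\}\cup\{\pm a_n:n\ge1\}\subset\bbr$, where $a_n=2^{-n!}$. For large $u$, $\Omega_1(u)$ is the interval $|v|\le\min_n(a_n+1/(ua_n))$. By Theorem \ref{t:order}, $Q(u)$ is of order $u^{-3/2}$ along $u=a_n^{-2}$, while $Q(u)=u^{-1+o(1)}$ along $u=1/(a_na_{n+1})$. Hence Theorem \ref{t:main} is false for general compact sets.
\end{ex}

\begin{ex}{\bf The role of non-degeneracy and richness.}
Let $T=[-1,1]$.

(a) The smooth process $X_t=\xi_1(1+e^{-1/|t|})+\xi_2t$ is degenerate and has $E=S=\{0\}$. With $\xi_1=y/u$, the event in \eqref{e:cm} says that $y>0$ and
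\[
|\xi_2|<\min_{0<t\le1}\frac{y\mu(t)/u+ue^{-1/t}}t\,.
\]
The minimum is asymptotic to $2y(\log u)/u$ and is at most $(4y+2)(\log u)/u$. Hence $Q(u)\sim(2/\pi)u^{-2}\log u$, and neither alternative of Theorem \ref{t:main} holds.

(b) Let $\ell(f)=\int_0^1f(t)\,dt-f(0)-f^{(1)}(0)$, let $\tilde G$ be $G$ conditioned on $\ell(G)=0$, and put $X=\xi_1+\tilde G-\tilde G_0$. Only multiples of $\ell$ annihilate $X$. Thus $X$ is non-degenerate, $\delta_0$ is the unique minimizer, and $h=0$. Suppose that $X>0$ on $T$, $uX_0\le u^{1/4}$ and $\|X\|_2\le u^{1/4}$. Positivity at $t=-u^{-1/2}$ gives $X_0^{(1)}\le2u^{-1/4}$, so
\[
\int_0^1|X_t|\,dt=X_0+X_0^{(1)}\le3u^{-1/4}\,.
\]
The integrals of $X$ over $n$ disjoint subintervals have a bounded joint density, so this has probability $O(u^{-n/4})$. The paths with $uX_0>u^{1/4}$ or $\|X\|_2>u^{1/4}$ contribute less than any power of $u$ to \eqref{e:cm}. Hence (ii) holds although $S$ is a singleton, and richness cannot be dropped from the criterion in Theorem \ref{t:main}.
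\end{ex}

\section{Proofs}\label{sec:proofs}

Theorem \ref{t:main} requires three lemmas. In all three $T$ is subanalytic, $X$ is smooth, $S$ is finite, and the notation is that of Section \ref{sec:prelim}. We do not assume that a barrier exists.

The functional $\Delta_u$ need not be definable, so we approximate it near $F$. For an integer $N\ge1$ and large $u$, the set $T_u^N:=\{t\in T:\rho(t)\le u^{-1/N}\}$ consists of disjoint pieces, one around each point of $F$. On each piece let $P_Nf$ be the Taylor polynomial of $f$ of degree $2N$ at that point. Put
\[
\Delta_u^N(f):=\max_{T_u^N}\frac{-P_Nf-uP_Nh}{w_u}\,.
\]
This is convex in $f$, and it is a definable function of $u$ and the coefficients of $P_Nf$. Since $w_u\ge1/u$,
\begin{equation}\label{e:taylor}
\Bigl|\Delta_u^N(f)-\max_{T_u^N}\frac{-f-uh}{w_u}\Bigr|\le C_N\bigl(1+\|f\|_{2N+1}\bigr)u^{-1/N}\,.
\end{equation}
Define $K_u^N$ as we defined $K_u$, with $\Delta_u^N$ in place of $\Delta_u$, and let $D_u^N:=K_u^N-K_u^N$. By \eqref{e:taylor} and the inequality $-f/2-uh\le(-f-uh)/2$, for $N'>N$ and large $u$,
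\begin{equation}\label{e:nested}
K_u\subseteq2K_u^N\qquad\text{and}\qquad K_u^{N'}\subseteq2K_u^N\,.
\end{equation}
In particular, $K_u^N$ is a convex body containing $0$. Its elements satisfy $-1/V_*\le u\theta(f)\le1$.

The first lemma provides coordinates adapted to $K_u^N$. They converge fast compared with the size of $T_u^N$.

\begin{lemma}\label{l:coord}
There are an integer $N$, a number $\alpha\in(m/N,1]$, a definable family of linear isomorphisms $A_u:\bbr^n\to\cJ$, and a linear map $A_\infty$, such that $\|A_u-A_\infty\|=O(u^{-\alpha})$ and, for large $u$,
\[
A_u[-c,c]^n\subseteq D_u^N\subseteq A_u[-C,C]^n\,.
\]
\end{lemma}

\begin{proof}
Let $\cL_N$ be the set of limits of definable curves $f_u$ that lie, for large $u$, in a fixed multiple of $D_u^N$. This is a linear subspace of $\cJ$, and it decreases with $N$ by \eqref{e:nested}. Hence there is $N_0$ such that $\cL_N=\cL$ does not depend on $N\ge N_0$. Let $\pi$ be the orthogonal projection on $\cL$.

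By D1, the maximum of $|f-\pi f|$ over $D_u^{N_0}$ is attained along a definable curve. This curve is bounded, so it converges, and its limit belongs to $\cL$. The maximum therefore tends to zero, and by D2 it is $O(u^{-\alpha})$ for some $\alpha\in(0,1]$. By \eqref{e:nested} the same bound, with the same $\alpha$, holds over $D_u^N$ for every $N\ge N_0$. Fix such an $N$ with $m/N<\alpha$.

Let $b_1,\ldots,b_l$ be a basis of $\cL$, and take definable curves $e_{i,u}\to b_i$ in a fixed multiple of $D_u^N$. After recombining them by a definable matrix that tends to the identity, we may assume that $\pi e_{i,u}=b_i$. By D1, choose $e_{l+1,u},\ldots,e_{n,u}\in D_u^N\cap\cL^\perp$ spanning a parallelepiped of maximal volume. By Cramer's rule, every element of $D_u^N\cap\cL^\perp$ has coordinates in $[-1,1]$ with respect to these vectors. Put
\[
A_ux=\sum_{i\le n}x_ie_{i,u}\,,\qquad A_\infty x=\sum_{i\le l}x_ib_i\,.
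\]
Since $A_\infty=\pi A_u$ and all $e_{i,u}$ lie in a fixed multiple of $D_u^N$, the rate of convergence and the first inclusion follow. If $A_ux\in D_u^N$, then $A_\infty x$ is bounded, and hence so are $x_1,\ldots,x_l$. Consequently $\sum_{i>l}x_ie_{i,u}$ lies in a fixed multiple of $D_u^N\cap\cL^\perp$, and the other coordinates are bounded too.
\end{proof}

We keep these $N$, $\alpha$ and $A_u$. The lemma and \eqref{e:nested} give
\begin{equation}\label{e:coercive}
\|A_ux\|_{K_u}\ge c|x|\,.
\end{equation}
By the first inclusion and D2, $u\theta(A_ux)$ has a finite limit $\ell(x)$. By D2, for every $x$ and every smooth function $g$ the limit
\[
\delta(x,g):=\lim_{u\to\infty}\Delta_u^N(A_ux+g)\in[-\infty,\infty]
\]
exists. The next lemma uses monotonicity in $u$ to pass from $T_u^N$ to all of $T$.

\begin{lemma}\label{l:limit}
For every $x\in\bbr^n$ and every smooth $g$, the limit $\Delta(x,g):=\lim_{u\to\infty}\Delta_u(A_ux+g)$ exists in $[-\infty,\infty]$. It equals either $\delta(x,g)$, or $-(A_\infty x+g)(s)/\rho(s)^m$ for some $s\in E\setminus F$. Furthermore, for large $u$,
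\begin{equation}\label{e:voldet}
c|\det A_u|\le\vol K_u\le C|\det A_u|\,.
\end{equation}
\end{lemma}

\begin{proof}
Put $f_u=A_ux+g$, $f=A_\infty x+g$, $\delta=\delta(x,g)$ and
\[
q_u=\frac{-f_u-uh}{w_u}\,,\qquad\tilde q_u=\frac{-f-uh}{\rho^m}\,.
\]
By \eqref{e:taylor}, $\max_{T_u^N}q_u\to\delta$. Since $m/N<\alpha\le1$,
\begin{equation}\label{e:outer}
q_u=(1+o(1))\tilde q_u+o(1)\quad\text{uniformly on }\{t\in T:\rho(t)\ge u^{-1/N}\}\,.
\end{equation}
Clearly $\liminf\Delta_u(f_u)\ge\delta$, so we may suppose that $\lambda:=\limsup\Delta_u(f_u)>\delta$. Take $u_i\to\infty$ and $s_i\to s$ in $T$ with $q_{u_i}(s_i)\to\lambda$. Eventually $\rho(s_i)>u_i^{-1/N}$, and so $\tilde q_{u_i}(s_i)\to\lambda$.

Suppose that $s\in F$. Then $v_i:=\rho(s_i)^{-N}\to\infty$ and $v_i<u_i$. As $\tilde q_u$ is nonincreasing in $u$, \eqref{e:outer} gives $\liminf q_{v_i}(s_i)\ge\lambda>\delta$. This is impossible because $s_i\in T_{v_i}^N$.

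Thus $\rho(s)>0$. Since $\lambda>-\infty$, we must have $h(s)=0$, and
\[
\lambda\le-f(s)/\rho(s)^m=\lim_{u\to\infty}q_u(s)\le\liminf_{u\to\infty}\Delta_u(f_u)\,.
\]
This proves the statements about $\Delta(x,g)$.

The upper bound in \eqref{e:voldet} follows from \eqref{e:coercive}. The sets $A_u^{-1}K_u^N$ lie in a fixed cube. Their volumes are bounded below, by Lemma \ref{l:coord} and the inequality $\vol(K-K)\le4^n\vol K$ for convex bodies \citep{rs}. By definability, each $x$ is either eventually inside or eventually outside these sets, so the points that are eventually inside form a set of positive measure. For such a point $\delta(x,0)\le1$, hence $\Delta(x,0)<\infty$, and hence $\|A_ux\|_{K_u}$ stays bounded. Fatou's lemma and \eqref{e:gaugeint} give the lower bound.
\end{proof}

\begin{lemma}\label{l:dich}
Let $X$ be non-degenerate, $F=S$ and $m=2$. If, for some $M$, $Q(u)\ge u^{-M}$ along a sequence tending to infinity, then a barrier exists.
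\end{lemma}

\begin{proof}
It suffices to find $x\in\bbr^n$ and a flat $g\in\cH$ with $\Delta(x,g)<0$, for then $(A_ux+g)/2$ is a barrier. We will find a function that satisfies the constraint strictly at one high level, and show that this persists at all higher levels.

\emph{Step 1: a rate of convergence.} Let $J$ range over the finite-dimensional space of all $P_Ng$ with $g$ flat. Let $\cC_u$ be the set of triples $(x,J,\eta)$ in the closed unit ball for which $\Delta_u^N(A_ux+J)\le\eta$. For large $u$ this is a definable family of nonempty compact convex sets. The functions $\dist(\cdot,\cC_u)$ converge pointwise by D2. Being $1$-Lipschitz, they converge uniformly on the ball. By D2 again, the Hausdorff distances satisfy
\begin{equation}\label{e:haus}
\sup_{v\ge u}d_H(\cC_u,\cC_v)=O(u^{-\beta})
\end{equation}
for some $\beta>0$. We take $\beta\le\min(1/N,\alpha-2/N)$ and fix $0<\vep<\beta/3$.

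\emph{Step 2: a function with room to spare.} From now on $u$ runs through the given sequence. Let $\P_u$ be the law of $X-u\mu$ given $B_u$. By \eqref{e:cm}, its density with respect to the law of $X$ vanishes unless $X+uh>0$ on $T$, and then it is at most $u^Me^{-u\theta(X)}\le u^M$. The mean $f_u$ of $\P_u$ therefore belongs to $\cH$ and satisfies $f_u+uh\ge0$ on $T$. Jensen's inequality, applied to $e^{\|X\|_{2N+1}}$ and to $e^{u\theta(X)}$, gives
\begin{equation}\label{e:logs}
\|f_u\|_{2N+1}+u\theta(f_u)=O(\log u)\,.
\end{equation}

Call $s\in T$ \emph{low} if there are $s_u\to s$ in $T$ with $(f_u+uh)(s_u)\le u^{-\vep}$. Suppose that there are $p$ distinct low points. By Markov's inequality, with $\P_u$-probability at least $1/2$ the values of $X+uh$ at all $p$ corresponding points $s_u$ lie in $[0,2pu^{-\vep}]$. By non-degeneracy this probability is $O(u^{M-p\vep})$. Hence $p\le M/\vep$. Pass to a subsequence with the largest possible number of low points. Then on any compact subset of $T$ without low points we eventually have $f_u+uh>u^{-\vep}$, since otherwise a further subsequence would have one more low point.

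Choose $\psi\in\cH$ that agrees with $|t-t_j|^2$ to second order at each $t_j$ and equals $1$ at the low points outside $S$. Then $\psi\ge c\rho^2$ on an open set containing $S$ and all low points. Treating this set and its complement separately, we see that $\hat f_u:=f_u+u^{-2\vep}(\psi+\mu/u)$ satisfies $\Delta_u(\hat f_u)\le-cu^{-2\vep}$ for large $u$. Consequently,
\[
\Delta_u(u^{-\vep}\hat f_u)\le-4\eta\,,\qquad\eta:=cu^{-3\vep}\,.
\]
Write $u^{-\vep}\hat f_u=A_u\hat x+\hat g$ with $\hat g$ flat. The projection on $\cJ$ is a linear function of the values and gradients on $S$. Hence \eqref{e:logs}, \eqref{e:gauge} and \eqref{e:coercive}, applied to $\hat f_u$, show that $|\hat x|+\|\hat g\|_{2N+1}=O(u^{-\vep}\log u)$.

By \eqref{e:coercive} and \eqref{e:voldet}, the convex set $A_u^{-1}K_u$ is uniformly bounded and contains a ball of a fixed radius. Take convex combinations of $u^{-\vep}\hat f_u$ and the corresponding elements of $K_u$, with weights $1-\eta$ and $\eta$. We obtain $x$ and a flat $g\in\cH$, both depending on $u$, such that $|x|+\|g\|_{2N+1}=o(1)$ and
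\begin{equation}\label{e:room}
\Delta_u(A_ux'+g)\le-2\eta\quad\text{whenever }|x'-x|\le c\eta\,.
\end{equation}

\emph{Step 3: higher levels.} The function $\Delta_u^N(A_ux'+J)$ is Lipschitz in $J$, uniformly in $u$ and $x'$. So \eqref{e:room} and \eqref{e:taylor} show that $\cC_u$ contains a ball of radius $c\eta$ around $(x,P_Ng,-\eta)$. If a closed convex set misses the center of a ball, then some point of the ball is at least one radius away from the set. Since $u^{-\beta}=o(\eta)$, \eqref{e:haus} implies that, for a large fixed $u$,
\begin{equation}\label{e:persist}
\Delta_v^N(A_vx+g)\le-\eta\quad\text{for all real }v\ge u\,.
\end{equation}
Thus $\delta(x,g)<0$.

Now let $s\in E\setminus S$ and $v=\max(u,\rho(s)^{-N})$. Then $(A_vx+g)(s)\ge\eta\rho(s)^2/2$. This follows from \eqref{e:room} if $v=u$, and from \eqref{e:persist} and \eqref{e:taylor} otherwise. Since $\rho(s)\ge v^{-1/N}$,
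\[
|(A_vx-A_\infty x)(s)|\le Cv^{-\alpha}\le Cu^{-\beta}\rho(s)^2\,.
\]
If $u$ was chosen large enough, it follows that $A_\infty x+g>0$ on $E\setminus S$. By Lemma \ref{l:limit}, $\Delta(x,g)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $X$ is non-degenerate and (ii) fails, then $S$ is finite by Proposition \ref{p:inf}, and a barrier exists by Lemma \ref{l:dich}. A barrier also exists under each of A1--A3. All the assertions will therefore follow if we show that the existence of a barrier implies (i).

Let $\Psi$ be bounded and continuous on $C(T)$. After the substitution $Y=A_ux$, the right hand side of \eqref{e:cm}, divided by $|\det A_u|$, becomes
\begin{equation}\label{e:subst}
(2\pi)^{-n/2}\,\E\int\Psi(A_ux+U)\,e^{-u\theta(A_ux)-|A_ux|^2/2}\,\one\bigl(\Delta_u(A_ux+U)<0\bigr)\,dx\,.
\end{equation}
By \eqref{e:dom} and \eqref{e:coercive}, the integrand is dominated by $Ce^{\zeta-c|x|}$. Let $\Pi$ be the product of the measure $(2\pi)^{-n/2}e^{-\ell(x)-|A_\infty x|^2/2}dx$ and the law of $U$. Lemma \ref{l:limit}, Fatou's lemma and Proposition \ref{p:vol} give, for small $\eta>0$,
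\[
\Pi(|\Delta|<\eta)\le\liminf_{u\to\infty}\frac{G_u(\eta)-G_u(-\eta)}{|\det A_u|}\le C\eta\,.
\]
Hence $\Pi(\Delta=0)=0$, and the indicator in \eqref{e:subst} converges almost everywhere. Thus \eqref{e:subst} converges to
\[
\int_{\{\Delta<0\}}\Psi(A_\infty x+g)\,\Pi(dx,dg)\,.
\]
For $\Psi=1$ this limit is positive and finite, by Proposition \ref{p:vol} and \eqref{e:voldet}. By D2, $|\det A_u|\sim cu^{-\gamma}$ with $\gamma$ rational. Both claims in (i) follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:order}]
We apply Lemma \ref{l:barrier} and Proposition \ref{p:vol} with $F=S$ and $m=2$. The quantities $y_j=f(t_j)$ and $v_j=\nabla f(t_j)$ are linear coordinates on $\cJ$, and for $f\in\cJ$
\[
|f(t)-y_j-v_j\cdot(t-t_j)|\le C|f|\,|t-t_j|^2,\qquad t\in T\,.
\]
If $f\in K_u$, then $y_j\ge-1/u$ and $\sum\theta_jy_j\le1/u$, so $|y_j|\le C/u$. As $\rho(t)\le|t-t_j|$, it follows that $v_j\in C\Omega_j(u)$. Conversely, let $|y_j|\le c/u$ and $v_j\in c\,\Omega_j(u)$ for all $j$, with $c$ small. Using the displayed bound with the point $t_j$ nearest to $t$, we get $f\in K_u$. These two inclusions give the order of $\vol K_u$.
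\end{proof}

The next proof starts, as in \cite{cs}, by conditioning on the values of the field on $S$. We also condition on the derivatives along the spaces $L_j$, which are forced to be of order $u^{-1/2}$.

\begin{proof}[Proof of Theorem \ref{t:explicit}]
\emph{Step 1: local expansions.} Near $t_j$ put $r=|x|+|z|^2$. Taylor's formula gives, as $r\to0$,
\[
h(0,x,z)=\mu^{(2)}[x,z]+\tfrac16\mu^{(3)}[z,z,z]+H_j(x,z)+o(r^2)\,.
\]
The sum of the first two terms is the limit of $\lambda^{-3}h(0,\lambda^2x,\lambda z)$ as $\lambda\downarrow0$. It is thus nonnegative, and it is odd in $z$, so it vanishes. Hence
\begin{equation}\label{e:hexp}
h(0,x,z)=H_j(x,z)+o(r^2)\,,\qquad H_j\ge0\text{ on }\Gamma_j\times L_j\,.
\end{equation}
In particular, $\sqrt h=\sqrt{H_j}+o(r)$. For $f\in C^2$,
\begin{equation}\label{e:fexp}
f(0,x,z)-f(t_j)-f^{(1)}[z]=p_j^f(x,z)+o(r)\,,
\end{equation}
and the left hand side is at most $C\|f\|_2\,r$ in absolute value. The derivatives of $h$ along the coordinates $s$ are bounded below by a positive constant near $t_j$. So the points of $E$ near $t_j$ have $s=0$.

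\emph{Step 2: admissible functions.} Call $f\in C^2$ with $\xi(f)=0$ \emph{admissible} if $f\ge0$ on $E\setminus S$ and, for each $j$, $p_j^f\ge0$ on the compact set $\{H_j=0,\,r=1\}\subseteq\Gamma_j\times L_j$. Call it \emph{strictly admissible} if all these inequalities are strict. In that case, compactness and homogeneity under $(x,z)\mapsto(\lambda^2x,\lambda z)$ provide $M,c>0$ with
\begin{equation}\label{e:strict1}
p_j^f+M\sqrt{H_j}\ge2cr\quad\text{on }\Gamma_j\times L_j\,.
\end{equation}
By Step 1 there is then $r_0>0$ such that
\begin{equation}\label{e:strict2}
\bigl(f+M\sqrt h\bigr)(0,x,z)\ge cr\quad\text{for }r\le r_0\,.
\end{equation}
So $f\ge cr$ on $E$ near $t_j$. Together with the bound following \eqref{e:fexp}, this shows that strict admissibility is a $\|\cdot\|_2$-open condition in the kernel of $\xi$.

Take a $C^2$ function that is positive on $T\setminus S$ and, near each $t_j$, equals $|x|^2+|z|^2$ plus the sum of the first $p$ coordinates. It is strictly admissible, because $H_j(x,0)>0$ for every nonzero $x\in\bbr^q$ orthogonal to $L_j$. Approximating it under A1, or matching its derivatives on $E$ under A2, we obtain a strictly admissible $\phi\in\cH$. Since $\xi(\phi)=0$, $\phi$ lies in the Cameron--Martin space of $Z$. Hence $Z$ is strictly admissible with positive probability. On that event \eqref{e:strict1} gives
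\[
v\cdot z+p_j^Z+H_j\ge-|v|\sqrt r+2cr-M^2\,,
\]
so $W>0$. Thus $\E W>0$.

If $Z+\lambda\phi$ is admissible, then $Z+\lambda'\phi$ is strictly admissible for all $\lambda'>\lambda$. So for each path there is at most one $\lambda$ for which $Z+\lambda\phi$ is admissible but not strictly so. The laws of the fields $Z+\lambda\phi$ are equivalent. By Fubini's theorem, almost surely $Z$ is strictly admissible whenever it is admissible. (\cite{hn} exclude ties by the same device.)

\emph{Step 3: domination.} Write $X=Z+\Lambda\xi(X)$ with $\Lambda$ linear, and let $\varphi$ be the density of $\xi(X)$. For $y\in(0,\infty)^k$ and $v\in L_1\times\ldots\times L_k$ put $f_u=Z+\Lambda(y/u,v/\sqrt u)$. The right hand side of \eqref{e:cm}, multiplied by $u^{k+\kappa/2}$, equals
\begin{equation}\label{e:rescaled}
\E\iint\Psi(f_u)\,e^{-\sum\theta_jy_j}\,\varphi(y/u,v/\sqrt u)\,\one(f_u+uh>0\text{ on }T)\,dv\,dy\,.
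\end{equation}
Suppose that the indicator equals one. Evaluating $u(f_u+uh)$ at $s=0$, $x=0$, $z=-v_j/(|v_j|\sqrt u)$ gives
\[
|v_j|\le y_j+C(1+\|f_u\|_2)\le C\bigl(1+|y|+\|Z\|_2+|v|/\sqrt u\bigr)\,.
\]
For $u$ beyond a deterministic level we get $|v|\le C(1+|y|+\|Z\|_2)$. So the integrand in \eqref{e:rescaled} has an integrable majorant.

\emph{Step 4: convergence of the indicator.} Fix $(Z,y,v)$. By \eqref{e:hexp} and \eqref{e:fexp},
\begin{equation}\label{e:near}
u\,(f_u+uh)\bigl(0,x/u,z/\sqrt u\bigr)\to y_j+v_j\cdot z+p_j^Z(x,z)+H_j(x,z)
\end{equation}
uniformly on compact subsets of $\Gamma_j\times L_j$. Let $I_j$ be the infimum of the right hand side. It is nonzero for almost every $y$. If some $I_j<0$, or if $Z<0$ somewhere on $E$, then the indicator is eventually zero.

Otherwise all $I_j>0$ and $Z\ge0$ on $E$. By homogeneity, finiteness of $I_j$ forces $p_j^Z\ge0$ on $\{H_j=0\}$. So $Z$ is admissible, and by Step 2 we may take it to be strictly admissible. We claim that $f_u+uh>0$ on $T$ for large $u$. Outside any neighbourhood of $S$ this holds because $f_u\to Z$ uniformly and $Z>0$ on $E\setminus S$. Near $t_j$ the function $f_u+uh$ increases in the coordinates $s$ when $u$ is large, so we may set $s=0$. Since $uh\ge M\sqrt h-M^2/u$, \eqref{e:strict2} gives, for $r\le r_0$,
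\[
f_u+uh\ge\bigl(c-O(u^{-1/2})\bigr)r-|v_j|\sqrt{r/u}-M^2/u\,.
\]
This is positive when $u$ is large and $ur$ exceeds a suitable constant. The remaining points are covered by \eqref{e:near}. This proves the claim.

The indicator thus converges almost everywhere to $\one(\min_jI_j>0,\ Z>0\text{ on }E\setminus S)$. Integrating over $y$ and then over $v$, we see that for bounded continuous $\Psi$ the expression \eqref{e:rescaled} converges to the finite limit $\varphi(0)\,\E[\Psi(Z)W]/(\theta_1\cdots\theta_k)$. Both assertions of the theorem follow.
\end{proof}

The last proof reduces the problem to a small ball estimate, as in \cite{wcs}. Estimates of this kind for smooth stationary processes appear in \cite{ailz}.

\begin{proof}[Proof of Theorem \ref{t:ball}]
The minimizer $\nu_*$ is unique, hence rotation invariant. The function $\mu$ is radial, analytic, and vanishes at infinity, so it equals $1$ for finitely many radii only. Also $S\ne\{0\}$, since otherwise $\mu(t)=e^{-|t|^2/2}$. This proves the claim about $S$. Let $r_1,\ldots,r_k$ be the radii of the spheres, with the $\kappa$ degenerate ones listed first.

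\emph{Step 1: a small ball estimate.} Let $\chi_{li}$, $1\le i\le n_l$, be the spherical harmonics of degree $l$, orthonormal for the uniform probability measure. Then $n_l\sim2l^{d-2}/(d-2)!$ and $|\chi_{li}|\le\sqrt{n_l}$. The classical expansion of $e^{s\cdot t}$ in spherical harmonics gives $X_{r\omega}=\sum_{l,i}X_{li}(r)\chi_{li}(\omega)$, where
\[
X_{li}(r)=e^{-r^2/2}r^l\sum_{n\ge0}a_{ln}\xi_{lin}r^{2n},\qquad
a_{ln}^2=\frac{\Gamma(d/2)}{2^{l+2n}\,n!\,\Gamma(l+n+d/2)}\,,
\]
and the $\xi_{lin}$ are independent standard normal variables.

Consider the vector formed by $X_{li}(r_j)$, $j\le k$, and $X_{li}^{(1)}(r_j)$, $j\le\kappa$. All eigenvalues of its covariance matrix are of the form $l^{-l}e^{O(l+1)}$. The upper bound follows by estimating the trace. For the lower bound keep only the terms with $n<k+\kappa$. A polynomial of degree less than $k+\kappa$ in $r^2$ is determined by the values and derivatives in question. Multiplication by $e^{-r^2/2}r^l$ acts on these data by a matrix which, like its inverse, has norm $e^{O(l+1)}$.

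For $\tau=u^{o(1)}$ let $A_\pm(\tau)$ be the event that, for all $l$ and $i$,
\[
|X_{li}(r_j)|\le\tau e^{\pm l}/u\quad(j\le k),\qquad
|X_{li}^{(1)}(r_j)|\le\tau e^{\pm l}/\sqrt u\quad(j\le\kappa)\,.
\]
Put $l_0=3\log u/\log\log u$. For $l>l_0$ and large $u$, each bound exceeds $e^l$ standard deviations, so these conditions hold jointly with probability tending to one. For $l\le l_0$ we use Anderson's inequality to compare each vector, from both sides, with a vector of independent coordinates. The logarithm of the probability for one pair $(l,i)$ is then
\[
-k\bigl(\log u-\tfrac12l\log l\bigr)_+-\kappa\bigl(\tfrac12\log u-\tfrac12l\log l\bigr)_++o(\log u)\,,
\]
uniformly over the $O(l_0^{d-1})$ pairs. For $a>0$, comparison with an integral gives
\[
\sum_ln_l\bigl(a\log u-\tfrac12l\log l\bigr)_+\sim\frac{(2a)^d}{d!}\,\frac{(\log u)^d}{(\log\log u)^{d-1}}\,.
\]
Hence $\log\P(A_\pm(\tau))$ is asymptotic to the right hand side of \eqref{e:ball}.

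\emph{Step 2: the upper bound.} In \eqref{e:cm}, the paths for which $u\theta(X)$ or $\|X\|_2$ exceeds $(\log u)^d$ contribute $O(e^{-(\log u)^d})$, which is negligible. On the rest of the event, $X$ is positive on each of the $k$ spheres and has average at most $C(\log u)^d/u$ there. For $j\le\kappa$ we have $h=O((r-r_j)^4)$. Positivity of $X+uh$ at the radii $r_j\pm u^{-1/2}$ then gives, on the sphere of radius $r_j$,
\[
|\partial_rX|\le\sqrt u\,X+C(1+\|X\|_2)/\sqrt u\,.
\]
Integrating against $\chi_{li}$, we see that $A_+(C(\log u)^d)$ occurs.

\emph{Step 3: the lower bound.} Let $\phi$ be the product of $e^{-r^2/2}$, a factor $(r^2-r_j^2)^2$ for each $r_j<b$, the factor $b^2-r^2$ if some $r_j=b$, and the factor $r^2$ if $0\in S$. As a polynomial multiple of $e^{-|t|^2/2}$, it belongs to $\cH$. It vanishes on $S$, and $\phi+\sqrt h\ge c\dist(\cdot,S)^2$ on $T$. Near the spheres with $j>\kappa$ we even have $\phi+\sqrt h\ge c\dist(\cdot,S)$.

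Let $A$ be the symmetric convex set of paths in $A_-(\vep)$ that satisfy $\|X\|_2\le\vep$ and $|X_0|+|\nabla X_0|\le\vep/u$. On $A$ we have $|X|\le C\vep/u$ on $S$, and $|\partial_rX|\le C\vep/\sqrt u$ on the degenerate spheres. For a small fixed $\vep$, Taylor's formula and \eqref{e:amgm} give, on $A$,
\[
|X|<\phi+\sqrt h+1/(2u)\le g_u+uh\quad\text{on }T,\qquad g_u:=\phi+\mu/u\,.
\]
Thus $X-g_u\in A$ implies that $X+uh>0$ on $T$ and that $u\theta(X)\le C$. Therefore
\[
Q(u)\ge c\,\P(X-g_u\in A)\ge c\,e^{-|g_u|^2/2}\,\P(X\in A)\ge c\,u^{-d-1}\,\P(A_-(\vep))\,.
\]
The second inequality follows from the Cameron--Martin formula and symmetry. The third uses the Gaussian correlation inequality of \cite{royen}, by which symmetric convex sets are nonnegatively correlated under a centered Gaussian measure. Step 1 completes the proof.
\end{proof}

\end{document}
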